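\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Expanding Ricci solitons beyond dimension four]{Curvature estimates for complete gradient expanding Ricci solitons beyond dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

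\begin{abstract}
We prove a dichotomy, valid in every dimension, for complete nonflat gradient expanding Ricci solitons with nonnegative Ricci curvature. Either the scalar curvature $R$ controls the curvature tensor, in the form $|Rm|\le C/\log(2\sup R/R)$, or the soliton has a blow-up $\RR\times N$, where $N$ is a \emph{contractible} nonflat Ricci-flat manifold with Euclidean volume growth. It follows that the estimate always holds in dimension five and on K\"ahler threefolds. We also show that the second alternative occurs, with positive Ricci curvature, in every dimension $n\ge 11$. Hence the first dimension in which the curvature can be unbounded lies between $6$ and $11$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{gradient expanding Ricci soliton} is a complete Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that, after scaling,
\begin{equation}\label{sol}
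Rc+\na^2f=-\tfrac12 g .
\end{equation}
These solitons are the self-similar solutions by which the Ricci flow leaves a cone. If $Rc\ge0$, then $M$ is diffeomorphic to $\RR^n$, its volume growth is Euclidean, and its scalar curvature $R$ is bounded. The basic question is whether the full curvature tensor is bounded too, that is, whether the associated flow is of Type III.

In dimension four the answer is yes, by work of Chan \cite{Chan}. Cao and Liu \cite{CL} went on to prove $|Rm|\le C_aR^a$ for all $a<1$. Both papers depend on an inequality of Munteanu and Wang \cite{MW}, which holds because the level sets of $f$ are three-dimensional. For $n\ge5$, Cao--Liu--Xie \cite{CLX} and Chan--Hsiao \cite{CH} obtained estimates under the assumption that the Ricci curvature decays quadratically. For five-dimensional shrinking solitons with bounded scalar curvature, Li--Ou--Qu--Wu \cite{LOQW} bounded the curvature under an entropy gap assumption.

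Our first result needs neither a decay nor a gap assumption. Throughout, $R_0$ denotes the maximum of $R$.

\begin{theorem}\label{T1}
Let $(M^n,g,f)$ be a complete nonflat gradient expanding Ricci soliton with $Rc\ge0$. Suppose that $n\le5$, or that $n=6$ and $g$ is K\"ahler. Then the curvature is bounded. Moreover, for some constant $C$,
\begin{equation}\label{est}
|Rm|\le \frac{C}{\log(2R_0/R)}\qquad\text{on }M .
\end{equation}
\end{theorem}

It is a consequence of the following theorem, which identifies the only obstruction in any dimension.

\begin{theorem}\label{T2}
Let $(M^n,g,f)$ be a complete nonflat gradient expanding Ricci soliton with $Rc\ge0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] The estimate \eqref{est} holds for some $C$.
\item[(ii)] There are points $p_i$ with $Q_i=|Rm|(p_i)\to\infty$ such that $(M,Q_ig,p_i)$ converges smoothly to $\RR\times N^{n-1}$, where $N$ is complete, contractible, Ricci-flat and nonflat, and has Euclidean volume growth.
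\end{enumerate}
\end{theorem}

Manifolds such as $N$ are rare, but they exist. Chi \cite{Chi1} found one on $\RR^8$, asymptotic to the cone over Jensen's Einstein metric on $S^7$. We use it to show that (ii) already occurs in rather low dimensions.

\begin{theorem}\label{T3}
For every $n\ge11$ there is a complete gradient expanding Ricci soliton on $\RR^n$ with $Rc>0$ and $\sup|Rm|=\infty$.
\end{theorem}

Thus the least dimension $n_*$ in which an expanding soliton with $Rc\ge0$ can have unbounded curvature satisfies
\[6\le n_*\le 11 .\]
We do not determine its exact value.

\begin{remark}
Blowing up and splitting off a line is a familiar step; see \cite{CFSZ,LOQW}. The key point in Theorem \ref{T2} is contractibility. Along the flow, a bubble has to grow while all lengths decrease, so it can carry no topology. This is close in spirit to the local estimates of Simon and Topping \cite{ST}.
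\end{remark}

\begin{remark}
For Theorem \ref{T3} we first construct a path of solitons on $\RR^8$ with $Rc>0$ that degenerates by bubbling off Chi's metric. Cohomogeneity one solitons with these orbits were studied in \cite{Wink,Chi2}. We then build a single soliton whose slices at infinity run slowly along this path. The slow variation is borrowed from Colding and Naber \cite{CN}, and the elliptic perturbation scheme follows Deruelle \cite{Der}. The difficulty is the sign of $Rc$ in the direction of the variation. As in the work of Cabezas-Rivas and Topping \cite{CT}, it is governed by Hamilton's trace Harnack quantity \cite{Ham}.
\end{remark}

Section 2 collects the identities that we need, and Section 3 contains the proofs of Theorems \ref{T1} and \ref{T2}. In Section 4 we construct the paths of solitons, and in Section 5 we prove Theorem \ref{T3}. Section 6 lists some open questions.

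\section{Preliminaries}

We write $F=-f$, $X=\na F$ and $\Delta_X=\Delta+\na_X$. Then \eqref{sol} reads $Rc+\frac12g=\frac12L_Xg$. After adding a constant to $F$,
\begin{equation}\label{id}
R+|\na F|^2=F,\qquad dR=-2Rc(X),\qquad \Delta_XR=-R-2|Rc|^2 .
\end{equation}
The following facts are well known; see \cite[Sections 1 and 2]{CL}.

\begin{lemma}\label{basic}
If $(M^n,g,f)$ is complete and nonflat with $Rc\ge0$, then $F$ is proper, $0<R\le R_0<\infty$, and there is $v_0>0$ with $\mathrm{Vol}\,B(p,r)\ge v_0r^n$ for all $p$ and $r$.
\end{lemma}

If $\phi_\tau$ is the flow of $X$, then $g(t)=t\,\phi_{-\log t}^*g$ is a Ricci flow with $g(1)=g$. Under the assumptions of Lemma \ref{basic} we have $0\le Rc\le R_0\,g(t)/t$, so
\begin{equation}\label{mono}
t^{-2R_0}g\le g(t)\le g\qquad (t\ge1).
\end{equation}

For any metric $g$, vector field $U$ and symmetric tensor $\sigma$, put
\begin{align*}
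\cH(g,U)&=\tfrac12(\Delta R+R)+|Rc|^2+U(R)+Rc(U,U),\\
Z_{g,U}(\sigma)&=DR_g(\sigma)+(\dv\sigma-d\tr\sigma)(U).
\end{align*}
Here $DR_g(\sigma)=\dv(\dv\sigma-d\tr\sigma)-\langle Rc,\sigma\rangle$ is the variation of the scalar curvature. On a soliton we write $Z=Z_{g,X}$.

\begin{lemma}\label{harn}
\begin{enumerate}
\item[(a)] On a gradient soliton, $\cH(g,U)=Rc(X-U,X-U)$ for every $U$, and $Z(L_Vg)=0$ for every gradient field $V$.
\item[(b)] Let $g$ be any metric and $U$ a gradient field, and put $S=Rc+\frac12g-\frac12L_Ug$. Then $dR+2Rc(U)=2(d\tr S-\dv S)$ and $\cH(g,U)=-Z_{g,U}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a gradient field $V$ we have $\dv L_Vg-d\tr L_Vg=2Rc(V)$. Together with \eqref{id}, this gives (a). Together with the Bianchi identity, it gives the first formula in (b). The second then follows from $DR_g(-2S)=\Delta R+2|Rc|^2+R+U(R)$.
\end{proof}

On symmetric tensors let $\cL h=\Delta_Xh+2Rm(h)$, where $Rm(h)_{ij}=R_{ikjl}h_{kl}$ and $Rm(g)=Rc$.

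\begin{lemma}\label{comm}
\begin{enumerate}
\item[(a)] On a gradient soliton, $\cL+1=\Delta_L+L_X$, where $\Delta_L$ is the Lichnerowicz Laplacian. Moreover $(\cL+1)\na^2u=\na^2\Delta_Xu$ for every function $u$.
\item[(b)] If $Rc+\frac12g=\frac12L_Xg$ for some vector field $X$, then $\omega=dX^\flat$ satisfies $\Delta_X\omega+2\mathcal R(\omega)=0$, where $\mathcal R$ is the curvature operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the self-similar form of the Ricci flow identity $(\pa_t-\Delta_L)\na^2u=\na^2(\pa_t-\Delta)u$. In (b), the Bianchi identity gives $\Delta X+Rc(X)=0$. This says that $-(dd^*+d^*d)X^\flat+L_XX^\flat-X^\flat=0$. Now apply $d$ and the Weitzenb\"ock formula.
\end{proof}

\section{The proof of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proposition}\label{unb}
In the setting of Theorem \ref{T2}, if the curvature is unbounded, then {\rm(ii)} holds.
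\end{proposition}

\begin{proof}
Let $m(\sigma)$ be the maximum of $|Rm|$ on $\{\sqrt F\le\sigma\}$. For each $i\ge2$ there is $\sigma_i$ such that $Q_i=m(\sigma_i)\ge i$ and
\[m\big((1+2Q_i^{-1})(\sigma_i+iQ_i^{-1/2})\big)\le4Q_i .\]
Otherwise, iteration would give a bounded sequence of values of $\sigma$ along which $m$ grows geometrically. Choose $p_i$ with $\sqrt{F(p_i)}\le\sigma_i$ and $|Rm|(p_i)=Q_i$. Put $U_i=\{\sqrt F\le\sigma_i+iQ_i^{-1/2}\}$. Since $0\le X(F)=|\na F|^2\le F$, the set $U_i$ contains $B_{Q_ig}(p_i,i)$, and
\begin{equation}\label{fwd}
|Rm_{g(t)}|\le 4Q_i/t\qquad\text{on }U_i,\text{ for all }t\ge1-Q_i^{-1}.
\end{equation}

By Shi's estimates and Lemma \ref{basic}, a subsequence of $(M,Q_ig,p_i)$ converges smoothly to a complete nonflat manifold $Y$ with Euclidean volume growth. It is Ricci-flat because $Rc$ is bounded on $M$. Also $p_i\to\infty$, so $|\na F|(p_i)\to\infty$, while $\na^2F$ is bounded. Hence the functions $Q_i^{1/2}(F-F(p_i))/|\na F|(p_i)$ converge to a function with parallel unit gradient. Therefore $Y=\RR\times N$.

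It remains to show that $Y$ is contractible. Fix $t\ge1$. For large $i$, \eqref{mono} gives
\[B_{Q_ig(t)}(p_i,\sqrt t)\subset B_{Q_ig}(p_i,t^{R_0+1/2})\subset U_i .\]
By \eqref{fwd} and the Cheeger--Gromov--Taylor estimate, the injectivity radius of $Q_ig(t)$ at $p_i$ exceeds $\iota\sqrt t$, where $\iota=\iota(n,v_0)\in(0,1)$. Using \eqref{mono} once more,
\[B_{Q_ig}(p_i,\iota\sqrt t)\subset B_{Q_ig(t)}(p_i,\iota\sqrt t)\subset B_{Q_ig}(p_i,t^{R_0+1/2}),\]
and the middle set is diffeomorphic to a Euclidean ball. As $t$ is arbitrary, every compact subset of $Y$ lies in an embedded ball. So $Y$ and $N$ are contractible.
\end{proof}

\begin{proposition}\label{bdd}
In the setting of Theorem \ref{T2}, if the curvature is bounded, then \eqref{est} holds.
\end{proposition}

\begin{proof}
Put $\ell=\log(2R_0/R)$. Let $u$ be the bounded solution of the heat equation along $g(t)$, $t\in[\frac12,1]$, with $u=R$ at $t=\frac12$. Since $0\le2|Rc|^2\le4R_0R$ on this interval, we have $u\le R\le e^{2R_0}u$ at $t=1$. Zhang's estimate \cite{Zh} states that $|\na\log u|^2\le(t-\frac12)^{-1}\log(2R_0/u)$. It follows that
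\begin{equation}\label{lip}
\big|\sqrt{\ell(p)}-\sqrt{\ell(p')}\big|\le C(1+d(p,p')).
\end{equation}

Suppose that $|Rm|(x_i)\,\ell(x_i)\to\infty$. Then $\ell_i=\ell(x_i)\to\infty$. By \eqref{lip}, $|Rc|\le Ce^{-\ell_i/2}$ on $B(x_i,2c\sqrt{\ell_i})$ for some $c>0$. All derivatives of $Rm$ are bounded on $M$. So interpolation gives $|\na^jRc|\le C_je^{-\ell_i/4}$ on $B(x_i,c\sqrt{\ell_i})$.

Point picking gives $p_i$ and $A_i\to\infty$ with $Q_i=|Rm|(p_i)\ge|Rm|(x_i)$ such that
\[|Rm|\le4Q_i\quad\text{on }B(p_i,A_iQ_i^{-1/2})\subset B(x_i,c\sqrt{\ell_i}).\]
As $Q_i\ge\ell_i^{-1}$, the Ricci tensor of $Q_ig$ tends to zero on these balls, with all its derivatives. By elliptic regularity in harmonic coordinates, a subsequence of $(M,Q_ig,p_i)$ converges smoothly to a complete nonflat Ricci-flat manifold $Y$.

The flows $Q_ig(1+t/Q_i)$, $t\ge0$, satisfy $|Rm|\le K/t$ with $K=\sup_M|Rm|$. By Chen's local estimate \cite[Theorem 3.1]{Chen}, this bound and the initial bound $|Rm|\le4$ give $|Rm|\le C(n,K)$ on $B_{Q_ig}(p_i,A_i-1)$ for all $t\ge0$. So the flows subconverge, smoothly up to $t=0$, to a flow of bounded curvature that starts at $Y$. This flow is static, by uniqueness \cite{CZ}. Then $|Rm|\le K/t$ forces $Y$ to be flat, a contradiction.
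\end{proof}

The two propositions prove Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T1}]
We must exclude (ii). If $n\le4$, then $N$ is flat. In the K\"ahler case the limit has a second parallel vector field, so it splits off $\RR^2$. It therefore suffices to show that a complete contractible Ricci-flat $N^4$ with Euclidean volume growth is flat.

By \cite{ChN,BKN}, $N$ is asymptotically locally Euclidean, with a group $\Gamma$ at infinity. So $S^3/\Gamma$ bounds a compact contractible smooth manifold, and is an integral homology sphere. Hence it is $S^3$ or the Poincar\'e sphere. The latter has nonzero Rokhlin invariant and bounds no such manifold. Thus $\Gamma$ is trivial, and $N$ is flat by the Bishop--Gromov theorem.
\end{proof}

\section{Two paths of cohomogeneity one solitons}

We consider metrics $g=dr^2+\sum a_i^2g_i$ on $\RR^d$ of two kinds. In the \emph{rotational case} the group is $O(d)$, $d\ge3$, and there is one round summand. In the \emph{Hopf case} the group is $Sp(2)\times Sp(1)$ acting on $\RR^8$. Here $g_1$ and $g_2$ are the vertical and horizontal parts of the unit round metric for the fibration $S^7\to S^4$.

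Let $d_i$ be the rank of $g_i$, let $d_0=1$, and put
\[k_i=\frac{a_i'}{a_i},\qquad H=\sum d_ik_i,\qquad W=e^F\prod a_i^{d_i},\qquad \xi=\frac{W'}W .\]
Denote by $\mu_i$ the Ricci eigenvalues of the orbit. Denote by $\nu_0$ (radial) and $\nu_i$ (tangential) those of $g$. The soliton equation is
\begin{equation}\label{ode}
(Wk_i)'=W(\mu_i+\tfrac12),\qquad \xi'=\tfrac12-\sum d_ik_i^2 .
\end{equation}
On a solution, $\nu_i=F'k_i-\frac12$ and $\nu_0=F''-\frac12$. The Gauss equation and the Bianchi identity give
\begin{equation}\label{gauss}
R-2\nu_0=\sum d_i(\mu_i+k_i^2)-H^2,\qquad (W\nu_0)'=W\sum d_ik_i\nu_i .
\end{equation}

Write $\jx=(1+|x|^2)^{1/2}$. A \emph{symbol of order $a$} is a function whose derivatives of order $j$ are $O(\jx^{a-j})$ for all $j$. For an invariant tensor $h$, let $\na^Th$ be its covariant derivative along the orbits. Away from the origin this is an algebraic expression in $h$.

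\begin{definition}\label{adm}
A smooth path $(g_\lambda,X_\lambda)_{\lambda\ge0}$ of complete gradient expanding solitons of one of these kinds is \emph{admissible} if the following hold, locally uniformly in $\lambda$.
\begin{enumerate}
\item[(A1)] For large $|x|$,
\[g_\lambda=\psi_0\,d|x|^2+|x|^2\sum\psi_ig_i,\qquad X_\lambda=\tfrac12\psi\, x\cdot\pa_x .\]
The functions $\psi_0,\psi_i,\psi$ are smooth and positive in $(\lambda,|x|^{-2})$ up to $|x|=\infty$, where $\psi_0=\psi=1$.
\item[(A2)] $Rc>0$ and $\nu_i\ge c\jx^{-2}$ for $i\ge1$. Also $Rc(X,X)\ge c\jx^{-2}$ for $|x|\ge1$.
\item[(A3)] There are $\eta_1\in(0,\infty]$ and a function $0\le V\le C\jx^{-2}$ such that
\[2\langle Rm(h),h\rangle-\mathbf 1_{\{|x|\ge\eta_1\}}|\na^Th|^2\le V|h|^2\quad\text{for all invariant }h .\]
For each $a\in[-3,2]$ there is a radial function $u_a\ge\jx^a$, smooth in $\lambda$, with
\[(\Delta_X+V)u_a\le(\tfrac a2+\tfrac1{16})u_a .\]
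It and its $\lambda$-derivatives are symbols of order $a$.
\item[(A4)] $Z(\pa_\lambda g_\lambda)\le-c<0$ on $\RR^d$.
\end{enumerate}
\end{definition}

Let $v(\lambda)=\frac12\sum d_i\log\psi_i$, evaluated at $|x|=\infty$. By (A1), $Z(\pa_\lambda g_\lambda)\to-v'(\lambda)$ at infinity. So (A4) implies $v'>0$.

To obtain the functions $u_a$ it suffices to find a smooth family of radial symbols $w>0$ of order $-3$ with
\begin{equation}\label{gap}
(\Delta_X+V)w\le-\tfrac32w .
\end{equation}
Indeed, $\jx^a$ satisfies the required inequality outside a compact set. We may then take $u_a=\jx^a+K(\lambda)w$ with $K$ large.

\subsection{Behavior at infinity}
Put $\tau=\xi^{-2}$ and $A_i=a_i/\xi$, and define $z_i$ by $2\xi k_i=1+\tau z_i$.

\begin{lemma}\label{end}
Suppose that a solution of \eqref{ode} on $[r_1,\infty)$ has $\xi\to\infty$, and that $A_i$, $A_i^{-1}$ and $z_i$ are bounded. Then the same is true for all nearby initial data at $r_1$. Moreover, $(A,z)$ is a smooth function of $\tau$ and of the data, up to $\tau=0$.
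\end{lemma}

\begin{proof}
Let $\Sigma=\frac12\sum d_j(1+\tau z_j)^2$, so that $2\xi'=1-\tau\Sigma$. Then \eqref{ode} becomes
\[\frac{d\log A_i}{d\tau}=-\frac{z_i+\Sigma}{2(1-\tau\Sigma)},\qquad
\tau^2\frac{dz_i}{d\tau}=\frac{z_i-2\mu_i(A)}{1-\tau\Sigma}-\frac12-\frac32\tau z_i .\]
Start at a small $\tau_0$ and let $\tau$ decrease. Then $A$ changes by $O(\tau_0)$, and $|z_i-2\mu_i(A)-\frac12|$ decreases whenever it exceeds $1$. So nearby solutions stay in a fixed compact set.

Suppose that all derivatives of $(A,z)$ of order less than $j$, in $\tau$ and the data, are bounded. A derivative $(\hat A,\hat z)$ of order $j$ then satisfies
\[\hat A_\tau=O(|\hat A|+|\hat z|+1),\qquad \tau^2\hat z_\tau=\hat z+O(\tau|\hat z|+|\hat A|+1).\]
The second equation gives $|\hat z(\tau)|\le C(1+\sup_{[\tau,\tau_0]}|\hat A|)$. The first and Gronwall's lemma then bound $\hat A$. The lemma follows by induction.
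\end{proof}

For a smooth family of such solitons we choose the radial coordinate smoothly in the parameters, with $|x|=2\xi$ near infinity. Then (A1) holds. The quantities $\xi k_i$, $\xi^2k_i'$, $\xi^2\nu_i$, $\xi^2\nu_0$ and $Z(\pa_\lambda g)$ are smooth up to $\tau=0$, and $\xi^2\nu_0\to0$. By Lemma \ref{harn}(a), $Z(\pa_\lambda g)$ does not depend on the radial coordinate. By \eqref{gauss} and $Rc(X,X)=-\frac12X(R)$, property (A2) holds as soon as
\begin{equation}\label{tang}
k_i>0,\qquad \nu_i>0,\qquad \lim_{r\to\infty}\xi^2\nu_i>0\qquad(i\ge1).
\end{equation}

\subsection{Bryant's solitons}
For $R_0>0$ let $g=dr^2+a^2g_{S^{d-1}}$ be Bryant's rotational expanding soliton with $R(0)=R_0$ \cite{Bry}. Its sectional curvatures are $K=-a''/a$ and $L=(1-a'^2)/a^2$.

\begin{lemma}\label{bry}
We have $0<K\le L$. Lemma \ref{end} applies, \eqref{tang} holds, and $Z(\pa_{R_0}g)\ge c>0$ locally uniformly in $R_0$. The path $R_0=1+e^{-\lambda}$ is admissible.
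\end{lemma}

\begin{proof}
By \eqref{ode}, $k>0$. Differentiating $K+(d-2)L=F'k-\frac12$ gives
\[K'=(d-2)(L-K)k-KF',\qquad (K-L)'=-dk(K-L)-KF' .\]
So $0<K\le L$. Now $k>1/(2F')$ and $F'\le r/2+C$. Hence $a'$ decreases to a limit in $(0,1)$. Consequently $\xi'=\frac12+O(r^{-2})$ and $\xi k-\frac12=\mu-k'=O(r^{-2})$. So Lemma \ref{end} applies, and \eqref{tang} holds.

The sectional curvature is positive, so $2\langle Rm(h),h\rangle\le R|h|^2$. Since $(\Delta_X+R)e^{-F}=-\frac d2e^{-F}$, we get (A3) from \eqref{gap}, with $V=R$ and $\eta_1=\infty$.

Let $\delta$ denote the variation in $R_0$, and put $N=d-1$. Write $\delta g=2\alpha_0dr^2+2\alpha_1a^2g_{S^N}$. Solve a first order linear equation for a radial vector field and add the corresponding Lie derivative. In this way we arrange that $\delta F=-N\alpha_1-\alpha_0$. Then $\delta\xi=-\alpha_0'-\xi\alpha_0$ and $\delta k=\alpha_1'-k\alpha_0$.

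Put $\Theta=\delta\xi+H\alpha_1$. We vary the equation for $\xi'$, and also the identity $\xi^2=F+N(1+\mu+k^2)$, which follows from \eqref{id} and \eqref{gauss}. The two results are
\[\Theta'=(\tfrac12+Nk^2)\alpha_0-N(k\alpha_1'-k'\alpha_1)=-\xi\Theta .\]
So $W\Theta$ is constant, and it vanishes at the origin. Therefore
\begin{equation}\label{coop}
(W\alpha_0)'=WH\alpha_1,\qquad \Big(\frac{\alpha_1}{k}\Big)'=\Big(1+\frac1{2Nk^2}\Big)\alpha_0 .
\end{equation}
We have $\delta R=\delta F-2F'(\delta F)'+2\alpha_0F'^2$. The radial component of $\dv\delta g-d\tr\delta g$ is $2H(\alpha_0-\alpha_1)-2N\alpha_1'$. Hence
\[Z(\delta g)=\delta F-2F'\Theta=-N\alpha_1-\alpha_0 .\]
At the origin $\alpha_0=\alpha_1$ and $Z=1$. By \eqref{coop}, $\alpha_0$ and $\alpha_1$ stay negative and $\alpha_1/k$ decreases. So $Z>0$, and $Z\ge c/r$ for $r\ge1$. Since $Z$ is smooth in $\tau\sim4r^{-2}$, its limit at infinity is positive.
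\end{proof}

\subsection{A degenerating path in dimension eight}

\begin{proposition}\label{eight}
In the Hopf case there is an admissible path with $|Rm_{g_\lambda}|(0)\to\infty$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Write $a=a_1$, $b=a_2$ and $q=e^{2Q}=a^2/b^2$. Then $b^2\mu_i=m_i$, where
\begin{gather*}
m_1=\frac2q+4q,\qquad m_2=12-6q,\qquad m:=3m_1+4m_2=\frac6q+48-12q,\\
G:=m_1-m_2=-\frac2q(1-q)(5q-1).
\end{gather*}

\emph{Step 1: solutions that are smooth at the origin.}
Let $\beta=b^2$, $u=b'$, $P=k_1/k_2-1$, $\varphi=F'/b$ and $\bz=(Q,P,\varphi,R)$. A dot denotes the derivative in $\log b$. In these variables \eqref{ode} becomes
\begin{equation}\label{sys}
\begin{aligned}
\dot Q&=P,& \dot P&=u^{-2}\big(G-P(m_2+\beta/2)\big),\\
\dot\varphi&=(R+4)/u-(8+3P)\varphi,\qquad& \dot R&=-2\beta\varphi\nu_0/u .
\end{aligned}
\end{equation}
Here $\nu_0=R+\frac72-\varphi u(7+3P)$. By \eqref{gauss}, $u=u(\bz,\beta)$ is the positive root of
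\[(42+36P+6P^2)u^2=m+\beta\big(R+7-2\varphi u(7+3P)\big).\]

Put $\beta=\ve^2\omega$, $Q=\omega\tilde Q$ and $P=\omega\tilde P$. This gives an analytic Fuchsian system in $\omega$ for $(\tilde Q,\tilde P,\varphi,R)$. At $\omega=0$ it has the equilibrium $(-1,-2,(R_0+4)/8,R_0)$. The linearization there has eigenvalues $0,-10,-8,0$ with respect to $\log b$. None is positive. By the Briot--Bouquet theorem there is a solution with this initial value, analytic in $(\omega,R_0,\ve^2)$ including at $\ve=0$. We take $R_0\in[10,11]$.

In the coordinate $|x|=b$,
\[g=g_{\rm Euc}+(u^{-2}-1)db^2+(q-1)b^2g_1 .\]
The tensors $b^2db^2$ and $b^4g_1$ have polynomial coefficients. So for $\ve>0$ the metric is smooth at the origin, and so is $F$. There the two radial sectional curvatures differ by $6\ve^{-2}$.

\emph{Step 2: the Ricci-flat orbit.}
For $\ve=0$, $R$ is constant and $(Q,P)$ solves a planar system. Its orbit describes Chi's metric. The orbit starts in the region
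\[\mathcal T=\Big\{\tfrac15\le q\le1,\quad \max\Big(-\frac13,\frac{1-5q}{3q}\Big)\le P\le0\Big\},\]
and it stays there, for the following reasons.
\begin{itemize}
\item On $P=0$ we have $\dot P\le0$.
\item On $P=-\frac13$ we have $u^2\dot P=2(1-2q)^2/q\ge0$.
\item The curve $P=(1-5q)/(3q)$ is invariant, and $u^2=9q$ on it. It corresponds to the first order system of Bryant and Salamon \cite{BS}.
\end{itemize}
As $Q$ decreases, the orbit converges to $q=\frac15$, $P=0$, where $u^2=\frac95$. At $\beta=0$ we thus have a line of equilibria $(J(R),R)$ of \eqref{sys}. Its transverse eigenvalues are $-\frac83$, $-\frac{10}3$ and $-8$.

On $\mathcal T$ we have $1\le u\le\frac85$, and the equation for $\varphi$ gives $\varphi\ge(R_0+4)/13$. Hence the functions $\nu_1=\varphi u(1+P)-\frac12$ and $\nu_2=\varphi u-\frac12$ are positive on the closure of the orbit.

\emph{Step 3: the limit $\ve\to0$.}
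Jensen's metric $\frac95(\frac15g_1+g_2)$ has the same Einstein constant as the unit sphere. Substitute it for the round metric in Bryant's soliton on $\RR^8$. This gives a solution $\bz^J(\beta;R_0)$ of \eqref{sys} with $q\equiv\frac15$ and $\bz^J(0)=(J(R_0),R_0)$.

We claim that there are $\kappa,\beta_0\in(0,1)$ such that, for small $\ve$,
\begin{equation}\label{neck}
|\bz-\bz^J|+|\pa_{R_0}(\bz-\bz^J)|+|\ve\pa_\ve\bz|\le C\min(1,\omega^{-\kappa})\qquad(\beta\le\beta_0).
\end{equation}
The derivatives are taken at fixed $\beta$.

On any fixed range $\omega\le\omega_1$ this follows from smooth dependence on $(R_0,\ve^2)$. There the $R$-components of all three quantities are $O(\ve^2)$. Now put $Y=(Q,P,\varphi)-J(R)$, and choose a norm in which the linearized equation for $Y$ is strictly dissipative. If $\omega_1$ is large and $\beta_0$ is small, then $Y$ stays small and $R=R_0+O(\beta)$ for $\omega\ge\omega_1$, $\beta\le\beta_0$. In this range the components $(\hat Y,\hat R)$ of each quantity in \eqref{neck} satisfy
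\[\frac{d|\hat Y|}{d\log b}\le-4\kappa|\hat Y|+C|\hat R|+C\omega^{-\kappa},\qquad
\Big|\frac{d\hat R}{d\log b}\Big|\le C\beta\big(|\hat Y|+|\hat R|+\omega^{-\kappa}\big).\]
The terms $\omega^{-\kappa}$ occur only for the second quantity, and they come from the estimate for the first. The first inequality gives $|\hat Y|\le C(\omega^{-\kappa}+\sup|\hat R|)$, where the supremum is over smaller $\beta$. The second then gives $\sup|\hat R|\le C\ve^{2\kappa}\le C\omega^{-\kappa}$ if $\beta_0$ is small. This proves \eqref{neck}.

By \eqref{neck} and Lemma \ref{end}, the solitons are complete for small $\ve$. On $\beta\ge\beta_0$ they converge to $\bz^J$ at the rate $\ve^{2\kappa}$, uniformly up to $\tau=0$, together with their variations.

We shall use the following consequence. Suppose that a continuous function of $(\bz,\beta)$ is positive on the closure of the Ricci-flat orbit and along $\bz^J$. Suppose also that, after multiplication by a power of $\xi$, it extends continuously to $\tau=0$ and is positive there on $\bz^J$. Then it is positive on our solitons for small $\ve$. To see this, use \eqref{neck} for large $\omega$, and continuity in $\ve$ for bounded $\omega$. In particular \eqref{tang} holds, and so do (A1) and (A2).

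\emph{Step 4: property (A3).}
Let $h$ be invariant, with eigenvalues $h_0,h_1,h_2$. The radial sectional curvatures are $-k_i'-k_i^2$, and the mixed ones are $a^2b^{-4}-k_1k_2$. Furthermore,
\[|\na^Th|^2=2\sum_{i=1}^2d_ik_i^2(h_0-h_i)^2+24a^2b^{-4}(h_1-h_2)^2 .\]
So the form $\mathcal Q(h)=2\langle Rm(h),h\rangle-|\na^Th|^2$ equals
\[2\sum_{i=0}^2d_i\nu_ih_i^2+2\sum_{i=1}^2d_ik_i'(h_0-h_i)^2+24(k_1k_2-2a^2b^{-4})(h_1-h_2)^2 .\]
Put $\tilde H=bH$ and $B=\frac37m-\frac9{49}\tilde H^2$. We claim that for small $\ve$ and some $c>0$,
\begin{equation}\label{hardy}
B\ge2c,\qquad b^2\mathcal Q(h)\le(B-c)|h|^2 .
\end{equation}
By Step 3, it suffices to check this on $\bz^J$ and on the Ricci-flat orbit.

On $\bz^J$ we have $B=32.4-9u^2$ and $u^2\le1.8$. On tangential trace-free tensors, $b^2\mathcal Q=16|h|^2$. On the complementary tensors, with $h_1=h_2$, we have $b^2\mathcal Q\le14b^2L|h|^2=14(1.8-u^2)|h|^2$. The two subspaces are $\mathcal Q$-orthogonal, so \eqref{hardy} holds.

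On the Ricci-flat orbit put $e=b(k_1-k_2)=uP$ and $p_i=-b^2k_i'$. Then
\[\tilde H^2=\tfrac76m+2e^2,\qquad 3p_1+4p_2=E:=\tfrac17(\tilde H^2+12e^2),\qquad p_1-p_2=e\tilde H-G .\]
Maximize over $h_0$ and use $(h_1-h_2)^2\le\frac7{12}|h|^2$. This gives $b^2\mathcal Q\le\max(0,V_0)|h|^2$, where
\begin{align*}
V_0&=14\Big(b^2k_1k_2-2q-\frac{p_1p_2}E\Big)\\
&=\frac27(m+G)-28q-\frac{24}7e^2+\frac{24}7\frac{(e\tilde H-G)^2}E .
\end{align*}
Also $B=\frac3{14}m-\frac{18}{49}e^2$. With $\gamma=|G|/\tilde H$ and $z=5q-1$ we obtain
\[B-V_0\ge f_0+3e^2-24(|e|-\gamma)^2,\qquad f_0=26q-\frac1q=\frac{1+52z+26z^2}{25q}.\]
On $\mathcal T$ we have $e^2\le\frac14$, so $B>0$. We check that $B-V_0>0$ there, in four cases.
\begin{itemize}
\item Let $|e|\le\gamma$. Since $\tilde H^2\ge49$ and $|G|\le2+\frac52q$, we get $24\gamma^2\le\frac12G^2\le(2+\frac25z)z/q<f_0$.
\item Let $|e|\ge\gamma$ and $q\ge\frac12$. Then $21e^2<11\le f_0$.
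\item Let $|e|\ge\gamma$ and $\frac14\le q\le\frac12$. Then $|G|\ge\frac32$ and $\tilde H\le9$, so $\gamma\ge|e|/3$. Hence $24(|e|-\gamma)^2-3e^2\le\frac{23}3e^2<\frac52\le f_0$.
\item Let $|e|\ge\gamma$ and $q\le\frac14$. Comparison with the invariant curve gives $|e|\le z/\sqrt q$ and $\tilde H\le(3+6q)/\sqrt q$. So again $\gamma\ge|e|/3$, and $\frac{23}3e^2\le\frac{23}{12}z/q<f_0$.
\end{itemize}
This proves \eqref{hardy}.

For each soliton we can now choose $\eta_1$ small, and a bounded $V\le(B-c)/b^2$, as in (A3). Let $\varpi=(a^3b^4)^{2/7}$, $w=(\varpi+\eta^2)^{-3/2}$ and $\theta=\varpi/(\varpi+\eta^2)$. By \eqref{ode}, $\Delta_X\log\varpi=\frac27mb^{-2}+1$. Therefore
\[\Delta_Xw\le-\theta\big(Bb^{-2}+\tfrac32\big)w .\]
For small $\eta$ this gives \eqref{gap}. Indeed, where $\theta$ is close to $1$ we use the margin $c/b^2$. Elsewhere $\theta b^{-2}\ge c\eta^{-2}$, while $V$ is bounded.

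\emph{Step 5: property (A4).}
Let $\delta$ be $\pa_{R_0}$ or $\ve\pa_\ve$, taken at fixed $b$. Then $\sigma=\delta g=-2(\delta u/u)dr^2+2\,\delta Q\,a^2g_1$, and $Z(\sigma)=\delta R+F'\mathcal V$, where
\[\mathcal V=(\dv\sigma-d\tr\sigma)(\pa_r)=-2H\frac{\delta u}u-6k_1\delta Q-6k_2\delta P .\]
So $Z(\sigma)$ is linear in $\delta\bz$, with coefficients smooth in $(\bz,\beta)$.

On $\beta\le\beta_0$, \eqref{neck} bounds $\delta\bz$, and \eqref{sys} gives $\delta R=\delta R_0+O(\beta)$. The divergence of $\mathcal V\pa_r$ equals $\delta R+\langle Rc,\sigma\rangle$, which is bounded. Hence $\mathcal V=O(b)$ and
\[Z(\sigma)=\delta R_0+O(\beta).\]
Thus $Z(\pa_{R_0}g)\ge\frac12$ for $\beta$ below a fixed $\beta_1>0$. For $\beta\ge\beta_1$ it converges uniformly to the corresponding quantity for $\bz^J$. That quantity is bounded below by Lemma \ref{bry}. Similarly, $|Z(\ve\pa_\ve g)|\le C\min(\beta,\omega^{-\kappa})\le C\ve^\kappa$ for $\beta\le\beta_0$, and the last bound persists for $\beta\ge\beta_0$.

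Finally, take $\ve=\ve_0e^{-\lambda}$ and $R_0=10+\ve^{\kappa/2}$. Then $Z(\pa_\lambda g)\le C\ve^\kappa-c\ve^{\kappa/2}$, which is negative for all $\lambda\ge0$ if $\ve_0$ is small.
\end{proof}

\section{The proof of Theorem \ref{T3}}

Write $z=(x,y)\in\RR^8\times\RR^{n-8}$. On the first factor take the path $(g^1_\lambda,X^1_\lambda)$ of Proposition \ref{eight}. On the second take the path $(g^2_\lambda,X^2_\lambda)$ of Lemma \ref{bry}. Rescale one parameter so that $v_1'(0)=v_2'(0)$. All tensors below are invariant under $Sp(2)\times Sp(1)\times O(n-8)$. We call the span of the two radial directions the \emph{base plane}.

\subsection{The approximate soliton}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-4]$, $\chi=1$ on $[-1,\infty)$ and $0\le\chi'\le\frac12$. Let $D:[0,\infty)\to(0,\frac1{20})$ be smooth, and constant on $[0,1]$. Define $\lambda(s)$ by $\lambda(-4)=0$ and $\lambda'=\chi(s)D(\lambda)$. Then $\lambda(s)\to\infty$ as $s\to\infty$. Put
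\begin{gather*}
s=\log\frac{\jy}{\jx},\qquad \rho=\min(\jx,\jy),\qquad \Lambda=\lambda(|s|),\qquad \delta=D(\Lambda),\\
\bar g=g^1_{\lambda(s)}\oplus g^2_{\lambda(-s)},\qquad \bar X=X^1_{\lambda(s)}+X^2_{\lambda(-s)} .
\end{gather*}
The metric $\bar g$ is complete. Indeed, the factor that carries the larger of $|x|$ and $|y|$ always has its parameter in $[0,1]$.

From now on, $C$, $c$ and the constants in $O(\cdot)$ are positive continuous functions of $\Lambda$ that do not depend on $D$. We say that $D$ is \emph{small} if $|D^{(j)}|\le\epsilon$ for $0\le j\le20$, where $\epsilon(\lambda)>0$ is a continuous function chosen at the end. A partition of unity produces such a $D$ for every $\epsilon$. So we may make $C\epsilon$ as small as we wish, for each of the finitely many functions $C$ that occur. Note that $\pa_s\log\delta=O(\epsilon)$.

We give the local arguments only for $s\ge0$, where $\rho=\jx$. They use nothing but (A1)--(A4), so they apply equally for $s\le0$.

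For a point $p$, let $(g^\circ,X^\circ)$ be the product soliton obtained by freezing $s$ at $s(p)$. By (A1), $\bar X(s)=O(\rho^{-2})$ and $\pa_\lambda X^1_\lambda=O(\jx^{-1})$. Hence, at $p$ and in Cartesian components,
\begin{equation}\label{err}
\pa^j(\bar g-g^\circ)=O(\delta\rho^{-j}),\qquad |\pa^j\mathcal E|+|\pa^jd\bar X^\flat|=O(\delta\rho^{-2-j}),
\end{equation}
where $\mathcal E=-2Rc(\bar g)+L_{\bar X}\bar g-\bar g$.

Let $w_{a,b}=u^1_{a,\lambda(s)}(x)\,u^2_{b,\lambda(-s)}(y)$. For $\kappa\in\{0,1\}$, a \emph{$\kappa$-barrier} is a finite sum of functions $\delta^j\Theta(\Lambda)w_{a,b}$ with $j\in\{0,1\}$ and $\frac{a+b}2+\kappa\le-\frac14$. Here $\Theta>0$ is smooth, constant on $[0,1]$, and independent of $D$.

\begin{lemma}\label{max}
Let $w$ and $w'$ be $\kappa$-barriers, and let $D$ be small. Let $\cL$ be the operator of a pair $(g,X)$ with $g-\bar g=O(\delta)$ in $C^2$ and $X-\bar X=O(\delta)$. Suppose that an invariant symmetric tensor $h$ on an invariant closed domain $\Omega$ satisfies
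\[|(\cL+\kappa)h|\le w\ \text{ in }\Omega,\qquad |h|\le w\ \text{ on }\pa\Omega,\qquad h=o(w')\ \text{ at infinity}.\]
Then $|h|\le16w$.
\end{lemma}

\begin{proof}
Let $\bar V=V^1+V^2+C\delta$. Since $|h|$ is invariant, Kato's inequality needs only the derivatives normal to the orbits. So (A3) gives $|h|(\Delta_X+\bar V)|h|\ge\langle\cL h,h\rangle$ where $h\neq0$.

Differentiating a barrier $w$ through $s$ produces only terms of size $O(\epsilon)w$. So (A3) also gives
\begin{equation}\label{super}
(\Delta_X+\bar V+\kappa)w\le-\tfrac1{16}w .
\end{equation}
Apply the maximum principle to $|h|/(16w+\theta w')$, and let $\theta\downarrow0$.
\end{proof}

\subsection{The exact soliton}

\begin{proposition}\label{exist}
If $D$ is small, there is an invariant complete gradient expanding soliton $g=\bar g+h$, $X=\bar X+\Xi$, such that
\begin{equation}\label{hest}
|\pa^jh|+|\pa^j(z\cdot\pa h)|=O(\delta\rho^{-2-j}),\qquad \pa^j\Xi=O(\delta\rho^{-3-j})\qquad(j\le9).
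\end{equation}
\end{proposition}

\begin{proof}
Let $\Xi^k=g^{ij}(\Gamma-\bar\Gamma)^k_{ij}$ be the DeTurck vector field, and let $\cL$ be the operator of $(\bar g,\bar X)$. The equation $-2Rc(g)+L_{\bar X+\Xi}\,g-g=0$ takes the form
\begin{equation}\label{dt}
\cL h=-\mathcal E-\mathcal N(h).
\end{equation}
The term $\mathcal N(h)$ is a sum of terms of the types
\[h*\bar\na^2h,\qquad \bar\na h*\bar\na h,\qquad \overline{Rm}*h*h,\qquad \mathcal E*h,\qquad d\bar X^\flat*h,\]
with coefficients that are smooth in $h$.

For a tensor $T$ put $\hat T(z,t)=T(z/\sqrt t)$, componentwise. To a point $p$ attach the cylinder
\[P_p=\{|z-p|\le\rho/10,\quad \max(0,1-\rho^2/100)\le t\le1\}.\]
Let $\|\cdot\|_{j,p}$ be the parabolic $C^{j+1/2}$ norm on $P_p$, after scaling $z$ by $\rho$ and $t$ by $\rho^2$. The equation $\cL h=\mathsf f$ becomes
\[-\pa_t\hat h+\hat{\bar g}^{ij}\pa_i\pa_j\hat h+\mathsf b\cdot\pa\hat h+\mathsf c\,\hat h=\hat{\mathsf f}/t .\]
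Here we use $\bar X-z/2=O(\rho^{-1})$ and $\bar\Gamma\cdot\bar X=\bar\na\bar X-\pa\bar X=O(\rho^{-2})$. We also have $\hat s=\frac12\log\frac{t+|y|^2}{t+|x|^2}$. So by (A1) the scaled coefficients are bounded in $\|\cdot\|_{12,p}$, up to $t=0$. Likewise $\rho^2\|\hat{\mathcal E}/t\|_{10,p}\le\frac12\delta\Theta(\Lambda)$ for some $\Theta$.

Consider the Banach space of invariant tensors $\mathsf f$ with the norm
\[\|\mathsf f\|=\sup_p\frac{\rho^2\|\h\mathsf f/t\|_{10,p}}{\delta\Theta},\]
where $\mathsf f$ is understood as $\hat{\mathsf f}$ inside the local norm. Apply Lemma \ref{max} with $w=C\delta\|\mathsf f\|(w_{-2,0}+w_{0,-2})$. It shows that the invariant Dirichlet problem for $\cL h=\mathsf f$ on a large ball is injective, hence solvable, and that $|h|\le C\delta\rho^{-2}\|\mathsf f\|$. In the limit we get a solution on $\RR^n$ with the same bound. It is unique, by Lemma \ref{max} with $w'=w_{-3,2}+w_{2,-3}$.

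This bound shows that $\hat h=0$ at $t=0$ whenever $P_p$ reaches $t=0$. The local Schauder estimates for the initial value problem \cite[Chapter IV]{LSU} now give
\[\|\hat h\|_{12,p}\le C\delta\|\mathsf f\| .\]
They first give this on a smaller cylinder. But $P_p$ is covered by boundedly many parabolic dilates of such cylinders, on which $s-s(p)$ is bounded. Moreover,
\[\rho^2\big\|(\widehat{\mathcal N(h)}-\widehat{\mathcal N(h')})/t\big\|_{10,p}\le C\big(\delta+\|\hat h\|_{12,p}+\|\hat h'\|_{12,p}\big)\|\hat h-\hat h'\|_{12,p}.\]
So for small $D$ the map $\mathsf f\mapsto-\mathcal E-\mathcal N(\cL^{-1}\mathsf f)$ is a contraction of the unit ball. This solves \eqref{dt}, and $h$ is smooth by elliptic regularity.

We have $\pa_t\pa^j\hat h=O(\delta\rho^{-2-j})$. At $t=1$ this is the estimate for $z\cdot\pa h$. For $\rho\ge10$, integration from $t=0$ gives the estimate for $\pa^jh$, which is immediate for $\rho\le10$. Hence \eqref{hest} holds, and $g$ is complete.

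It remains to show that $X$ is a gradient field. The form $\omega=dX^\flat$ is a multiple of the area form of the base plane. The sectional curvature of this plane is $O(\delta)$. So Lemma \ref{comm}(b) gives $(\Delta_X+C\delta)|\omega|\ge0$. By \eqref{err} and \eqref{hest}, $\omega=O(\delta\langle z\rangle\rho^{-3})$, which is $o(w_{-3,2}+w_{2,-3})$. Now \eqref{super} and the maximum principle give $\omega=0$.
\end{proof}

Along the axis $x=0$ we have $|Rm_g|\ge|Rm_{g^1_{\lambda(s)}}|(0)-C\delta$, which is unbounded for small $D$. It remains to prove that $Rc>0$.

We first record one more estimate. By \eqref{hest} we control $y\cdot\pa_yh=z\cdot\pa h-x\cdot\pa_xh$. By invariance we control the derivatives tangent to the spheres $|y|=\mathrm{const}$. Hence
\begin{equation}\label{yder}
\pa^j\pa_yh=O(\delta\rho^{-2-j}|y|^{-1})\qquad(s\ge0,\ |y|\ge1,\ j\le8).
\end{equation}

\subsection{Directions tangent to the orbits}
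The isotropy summands of a principal orbit are irreducible and inequivalent. So $Rc$ is a multiple of $g$ on each of them, and it has no mixed terms between them and the base plane. Since $Rc(g)-Rc(g^\circ)=O(\delta\rho^{-2})$, property (A2) gives positivity on the summands of the first factor. It does the same for the second factor when $0\le s\le5$. The remaining case needs a finer estimate.

\begin{lemma}\label{second}
On $\Omega=\{s\ge5\}$, the Ricci eigenvalue of $g$ on a summand of the second factor differs from that of $g^2_0$ by $O(\delta\jy^{-2})$. In particular it is positive.
\end{lemma}

\begin{proof}
Let $e^{\ell}$ and $e^{\ell^\circ}$ be the warping functions of this summand for $g$ and for $g_0^2$. Let $\mu$ and $\mu^\circ$ be the corresponding Ricci eigenvalues of the orbits. The eigenvalue in question is $\mu-\Delta\ell=X(\ell)-\frac12$. So Lemma \ref{comm}(a) gives $(\Delta_L+L_X)\na^2\ell=\na^2\mu$. The same identity holds on $g_0^2$ for the Hessian $T^\circ$ of $\ell^\circ$.

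On $\Omega$ we have $\bar g=g^1_{\lambda(s)}\oplus g_0^2$. Hence
\[\bar\na^2\ell^\circ=T^\circ+T',\qquad T'=\tfrac12\delta\,\langle\na\ell^\circ,\na s\rangle_{g_0^2}\,\pa_\lambda g^1_\lambda=O(\delta\jy^{-2}).\]
Each of the following tensors is $O(\delta\rho^{-2}\jy^{-2})$.
\begin{itemize}
\item $(\Delta_L+L_X)T^\circ-\na^2_{g_0^2}\mu^\circ$. Here $T^\circ$ is a symbol of order $-2$ in $y$, and its Lie derivative along $X^1_{\lambda(s)}$ vanishes.
\item $\na^2\mu-\na^2_{g_0^2}\mu^\circ$, by \eqref{err} and \eqref{hest}.
\item $(\Delta_L+L_X)T'$. Here $X-z/2=O(\rho^{-1})$, and the components of $T'$ are homogeneous of degree $-2$ up to a relative error $O(\rho^{-2})$.
\end{itemize}
So $T=\na^2\ell-\bar\na^2\ell^\circ$ satisfies $(\cL_g+1)T=O(\delta\rho^{-2}\jy^{-2})$. By \eqref{hest}, $T=O(\delta\rho^{-4})$. Apply Lemma \ref{max} with $\kappa=1$, $w=C\delta w_{-2,-2}$ and $w'=w_{-3,1/2}$. This gives $T=O(\delta\rho^{-2}\jy^{-2})$. Taking the trace finishes the proof.
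\end{proof}

\subsection{The base plane}
Fix $p$ with $s\ge0$. Let $U=X^1_{\lambda(s(p))}$, and put
\[\zeta=\cH(g,U)-\cH(g^\circ,U)\quad\text{at }p .\]

\begin{lemma}\label{key}
There is a function $y_0(\Lambda)$ such that, for small $D$, we have $\zeta\ge c\delta$ wherever $s\ge0$ and $\jy\ge y_0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\rho$ is large.}
The scalar terms in $\cH$ contribute $O(\delta\rho^{-2})$ to $\zeta$. We may also replace $g$ by $\bar g$, and then $\bar g$ by its limiting cone, at the same cost. The cone is a warped product over a flat quadrant. On it, $Rc(\pa_{|x|},\pa_{|x|})=-\sum d_i\,a_i^{-1}\pa^2_{|x|}a_i$, where the sum runs over all summands. For a frozen cone this vanishes.

Put $A_1(s)=v_1(\lambda(s))$ and $A_2(s)=v_2(\lambda(-s))$. On the cone $s=\log(|y|/|x|)$, so
\begin{align*}
4\zeta&=A_1'-A_1''-A_2'-A_2''+O\big(\delta(\delta+\rho^{-2})\big)\\
&=\delta\big[v_1'\,(\chi-\chi')(s)+v_2'\,(\chi-\chi')(-s)\big]+O\big(\delta(\epsilon+\rho^{-2})\big).
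\end{align*}
For $s\ge0$ we have $(\chi-\chi')(s)=1$ and $(\chi-\chi')(-s)\ge-\frac12$. The latter vanishes unless $s\le4$, and then $v_1'=v_2'+O(\delta)$. Hence $\zeta\ge c\delta$ when $\rho\ge\rho_0(\Lambda)$, for a suitable $\rho_0$.

\emph{Case 2: $\rho\le\rho_0$ and $|y|$ is large.}
Let $h_{11}$ be the block of $h$ tangent to the first factor. Let $h^*$ be either $h-h_{11}$ or $y\cdot\pa_yh$. We claim that on $\Omega=\{s\ge5\}$,
\begin{equation}\label{slow}
\cL h^*=O\big(\delta(\epsilon\rho^{-2}+\rho^{-1}\jy^{-1})\big),
\end{equation}
where $\cL$ is again the operator of $(\bar g,\bar X)$.

Indeed, up to an error of this size, $\mathcal E$ equals $\delta$ times a tensor on the first factor that depends only on $(x,\lambda(s))$. This is because every other term contains $\lambda''$, or $\lambda'^2$, or a factor that decays like $\jy^{-1}$. So $\mathcal E-\mathcal E_{11}$ and $y\cdot\pa_y\mathcal E$ have the size \eqref{slow}. The terms coming from $\mathcal N(h)$ are $O(\delta^2\rho^{-4})$. The frozen operator preserves the blocks, so the commutator of $\cL$ with the block projection is also $O(\delta^2\rho^{-4})$ on $h$. Finally, by \eqref{yder}, $[\cL,y\cdot\pa_y]h=O(\delta^2\rho^{-4}+\delta\rho^{-3}\jy^{-1})$. This proves \eqref{slow}.

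Let $\eta(\Lambda)>0$ be any smooth function, constant on $[0,1]$, and take $D$ small depending on it. Apply Lemma \ref{max} with $w=\delta(\eta w_{-2,0}+Cw_{-1,-1})$ and $w'=w_{-3,2}$. This gives $h^*=O(\delta(\eta+\jy^{-1}))$. By interpolation with \eqref{hest}, the $C^4$ norm of $h^*$ near $p$ is $O(\delta(\eta+\jy^{-1})^{1/2})$. We write $o(\delta)$ for quantities of this size. We may assume that they include $O(\delta^2)$.

Let $\hat g$ be the restriction of $g$ to the slice through $p$ on which $y$ is constant. Let $\hat U$ be the $x$-component of $X$ on this slice. It is radial, hence a gradient field for $\hat g$, and $\hat U=U+O(\delta)$. By \eqref{yder} and the estimate for $h^*$, we have $g=\hat g\oplus g_0^2+o(\delta)$ in $C^4$ near $p$. Since $\cH$ is additive on products and $\cH(g^1_\lambda,U)=0$, we obtain
\[\zeta=\cH(\hat g,U)+o(\delta).\]
The first block of the soliton equation reads, in $C^2$,
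\[Rc(\hat g)+\tfrac12\hat g-\tfrac12L_{\hat U}\hat g=\tfrac14\,y\cdot\pa_yg_{11}+o(\delta)=\tfrac14\delta\,\pa_\lambda g^1_\lambda+o(\delta).\]
By the first formula of Lemma \ref{harn}(b), $\cH(\hat g,U)=\cH(\hat g,\hat U)+O(\delta^2)$. The second formula then gives
\[\zeta=-\tfrac14\delta\,Z(\pa_\lambda g^1_\lambda)+o(\delta).\]
By (A4) this is at least $c\delta$, once $\eta$ is small and $\jy\ge y_0(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It remains to treat the base plane at a point with $s\ge0$. If $\jy\le y_0$, then $Rc(g^\circ)\ge c\,g^\circ$, and $Rc(g)>0$ follows from \eqref{err} and \eqref{hest}. So let $\jy\ge y_0$, and put $Y=X-U$.

Let $q_1,q_2\ge0$ be the values of $Rc(X^i,X^i)$ on the two frozen factors. By Lemma \ref{harn}(a) and \eqref{id},
\[Rc(X,X)=\cH(g,0),\qquad Rc(X,Y)=\cH(g,0)+\tfrac12U(R),\qquad Rc(Y,Y)=\cH(g,U).\]
These expressions involve only $g$ and $U$. Comparing with $g^\circ$, we get
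\[Rc(X,X)=q_1+q_2+e_1,\qquad Rc(X,Y)=q_2+e_2,\qquad Rc(Y,Y)=q_2+\zeta,\]
where $e_1,e_2=O(\delta\rho^{-2})$.

If $|x|\ge1$, then $q_1\ge c\rho^{-2}$ by (A2). So the determinant of this matrix is at least
\[q_2(q_1+e_1-2e_2)+(q_1+e_1)\zeta-e_2^2\ \ge\ c\delta\rho^{-2}-C\delta^2\rho^{-4}>0 .\]

If $|x|\le1$, let $e$ be a radial unit vector in the first factor, or any unit vector there when $x=0$. Then $Rc(e,e)\ge c$ and $Rc(Y,Y)\ge c\delta$. Moreover $Rc(e,Y)=-\frac12e(R)-Rc(e,U)=O(\delta)$, because this expression vanishes for $g^\circ$. Again the determinant is positive.

In both cases $Rc$ is positive definite on the base plane. Thus $Rc>0$ on $\RR^n$, while the curvature is unbounded.
\end{proof}

\section{Further Remarks}

The dimensions $6\le n\le10$ remain open. Our construction uses three extra dimensions because the Ricci curvature of Bryant's soliton has a polynomial lower bound only for $d\ge3$. With a single extra dimension, Chi's metric would lead to $n=9$.

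\medskip
\noindent{\bf Question 1.} What is $n_*$? By Theorem \ref{T2}, the value $n_*=6$ would require a contractible nonflat Ricci-flat $5$-manifold with Euclidean volume growth, and we know of none.

\medskip
\noindent{\bf Question 2.} Can Li's Calabi--Yau metric on $\mathbb C^3$ \cite{Li} occur in alternative (ii)? It is the natural candidate for an example in real dimension $7$, and for a K\"ahler example in complex dimension $4$. The latter would show that the K\"ahler part of Theorem \ref{T1} is sharp.

\medskip
\noindent{\bf Question 3.} Is the logarithmic rate in \eqref{est} optimal in dimension five? It is the rate that one expects over an open part of the asymptotic cone that is Ricci-flat but not flat.

\end{document}
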